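\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact constraints from lepton flavour violation on the heavy neutrino masses in constrained MSSM-seesaw models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically what the lepton flavour violating (LFV) decays $\mu\to e\gamma$ and $\tau\to\mu\gamma$ imply for the masses of the three heavy neutrinos of the SUSY-seesaw when the complex orthogonal matrix $R$ is left completely free. We work in the leading logarithmic approximation, with arbitrary heavy masses and an arbitrary invertible light neutrino mass matrix $m$. The region covered by the two amplitudes, so far explored by scans, is described by one closed inequality. The two decays bound the heavy mass scale for every $R$ if and only if the heavy hierarchy lies below an explicit critical value, which depends only on $m_{\mu\mu}(m^{-1})_{\mu\mu}$. Below that value we give the bound. For any non-degenerate spectrum we also limit the fraction of $R$ matrices that can escape the $\mu\to e\gamma$ constraint, for all priors invariant under real rotations.
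\end{abstract}

\section{LFV within SUSY-seesaw models at fixed heavy masses}

Neutrino oscillations have established that the separate lepton numbers are broken, but no transition between charged leptons has been seen. The present limits are ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} and ${\rm BR}(\tau\to\mu\gamma)<4.2\times10^{-8}$~\cite{Belle} (see~\cite{review} for a review). In SUSY-seesaw models they are among the few probes of the heavy neutrinos, so it is important to know exactly how much they exclude.

We consider the MSSM with three right-handed neutrino superfields and flavour universal soft terms at $M_X=2\times10^{16}$ GeV, which covers the CMSSM and NUHM scenarios. Following~\cite{CI}, we write
\begin{equation}
Y_\nu v_2=\sqrt{m_N^{\rm diag}}\;T,\qquad
T=R\,\sqrt{m_\nu^{\rm diag}}\;U^\dagger ,\qquad R^TR=1 ,
\end{equation}
where $U$ is the lepton mixing matrix and $v_2=174\sin\beta$ GeV. The three light masses are taken to be non-zero. We call $m=U^*m_\nu^{\rm diag}U^\dagger$ the light mass matrix at the seesaw scale, and $W=m^{-1}$. As $R$ varies, $T$ runs over all the solutions of $T^TT=m$.

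In the leading logarithmic (LLog) approximation, the flavour mixing in the slepton masses and trilinear couplings is controlled by
\begin{equation}
P=v_2^2\,Y_\nu^\dagger L Y_\nu=T^\dagger\Lambda T,\qquad
\Lambda_k=m_{N_k}L_k,\qquad L_k=\log\frac{M_X}{m_{N_k}} ,
\label{P}
\end{equation}
with $L$ and $\Lambda$ diagonal. We take $L_k>1$, so that $\Lambda_1\le\Lambda_2\le\Lambda_3$ are ordered as the masses are, and we measure the hierarchy by $r=\Lambda_3/\Lambda_1$. With one mass insertion,
\begin{equation}
\frac{{\rm BR}(l_\alpha\to l_\beta\gamma)}{{\rm BR}(l_\alpha\to l_\beta\nu\bar\nu)}
=K\,\frac{|P_{\alpha\beta}|^2}{v_2^4},
\label{BR}
\end{equation}
where $K$ depends only on the SUSY parameters. In the CMSSM it is approximately $\alpha_{\rm em}^3\tan^2\beta\,(3M_0^2+A_0^2)^2/(64\pi^4G_F^2m_{\rm SUSY}^8)$~\cite{AAHT}.

Our starting point is the study of Arganda and Herrero~\cite{AH}, based on~\cite{AAHT}. They mapped the plane of ${\rm BR}(\mu\to e\gamma)$ and ${\rm BR}(\tau\to\mu\gamma)$ by scanning a range of the complex angles of $R$. For the SPS~1a point and $\theta_{13}>1^\circ$, they concluded that the planned MEG sensitivity could exclude $m_{N_3}\gtrsim3\times10^{12}$ GeV. A similar numerical bound was found in~\cite{Calibbi}, and the measured Higgs mass was included for particular Yukawa structures in~\cite{Higgs}. Casas et al.~\cite{fair} showed that the outcome of such scans depends on the set of $R$ matrices explored. They studied numerically the range of the $\mu\to e\gamma$ amplitude at fixed heavy masses, and left open the dependence on the prior.

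On the analytical side, $P$ and $m$ are independent if the heavy masses are left free~\cite{DI,EHRS}, and special choices of $R$ are known to suppress $\mu\to e\gamma$~\cite{CI}. Ibarra and Simonetto obtained lower bounds on $\mu\to e\gamma$ and an upper bound on $m_{N_1}$ by assuming the absence of cancellations~\cite{IS1,IS2}. Necessary inequalities for flavour diagonal active--heavy mixings have appeared recently~\cite{Qamar}. To our knowledge, the region allowed for the two LFV amplitudes at a given spectrum of three heavy neutrinos, with all cancellations admitted, has not been derived before.

The four results below are exact statements about the matrix~(\ref{P}). They hold for any positive $\Lambda_k$, so the logarithm may be replaced by any positive loop function. Their translation into rates uses Eq.~(\ref{BR}), and in this respect we are less precise than~\cite{AH}, where the full running and one-loop diagrams were used. That work found the LLog behaviour at all the SPS points considered except SPS~5. We impose neither leptogenesis nor an upper limit on the Yukawa couplings.

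\section{Results and Discussion}

The formulae are general. To illustrate them we use the light neutrino inputs of~\cite{AH} with the measured reactor angle: $m_{\nu_i}=(1,9,50)$ meV, $\theta_{12}=30^\circ$, $\theta_{23}=45^\circ$, $\sin\theta_{13}=0.15$ and vanishing phases. At this reference point $(m_{ee},m_{\mu\mu},m_{\tau\tau},m_{\mu\tau})=(4.06,\,27.45,\,28.49,\,20.97)$ meV, and
\begin{equation}
W=\begin{pmatrix}
0.76073&-0.34855&0.18962\\
-0.34855&0.24293&-0.14814\\
0.18962&-0.14814&0.12746
\end{pmatrix}{\rm meV}^{-1}.
\label{W}
\end{equation}
We write the experimental limits as $|P_{\mu e}|\le\epsilon_e$ and $|P_{\mu\tau}|\le\epsilon_\tau$. With ${\rm BR}(\tau\to\mu\nu\bar\nu)=0.174$, $\sin\beta\simeq1$ and $K=10^{-7}$,
\begin{equation}
\epsilon_e\simeq37\ {\rm GeV}^2,\qquad \epsilon_\tau\simeq1270\,\epsilon_e .
\label{eps}
\end{equation}
This $K$ corresponds to SPS~1a with $m_{\rm SUSY}\simeq170$ GeV. Such a light spectrum is no longer viable and serves only for comparison with~\cite{AH}. All our bounds on the $\Lambda_k$ scale as $K^{-1/2}$.

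We begin with the allowed region. The two amplitudes belong to the same row of $P$. Fix a flavour $\alpha$, let $p$ be the column vector with entries $p_\beta=P_{\alpha\beta}$, and define
\begin{equation}
a=m_{\alpha\alpha},\qquad t=p_\alpha>0,\qquad b=p^TWp .
\end{equation}

\medskip\noindent{\bf Result 1.} {\it For every $R$,
\begin{equation}
\Lambda_1^2\Lambda_3^2\,|a|^2+|b|^2+2\Lambda_1\Lambda_3\,|t^2-ab|
\;\le\;(\Lambda_1^2+\Lambda_3^2)\,t^2 .
\label{master}
\end{equation}
Conversely, every complex vector $p$ with $t>0$ and $t^2\ne ab$ that obeys~(\ref{master}) is obtained for some $R$, whatever the value of $\Lambda_2$.}

\medskip\noindent{\it Proof.}
(i) We first reduce the problem to three equations. Let $\hat e_\alpha$ be the unit vector of flavour $\alpha$, and put $y=T\hat e_\alpha$ and $s=\Lambda y^*$. Then $p=T^Ts$. Since $TWT^T=1$, we have $a=y^Ty$, $t=y^Ts$ and $b=s^Ts$. In terms of $z_k=\Lambda_ky_k^2$,
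\begin{equation}
a=\sum_k \frac{z_k}{\Lambda_k},\qquad
b^*=\sum_k\Lambda_kz_k,\qquad
t=\sum_k|z_k| .
\label{z}
\end{equation}

Conversely, suppose that $p$ is given, that $t^2\neq ab$ and that~(\ref{z}) has a solution. Set $y_k=\sqrt{z_k/\Lambda_k}$ and $s=\Lambda y^*$. The pair $(y,s)$, with the bilinear form $x^Tx'$, has the Gram matrix $\left(\begin{smallmatrix}a&t\\t&b\end{smallmatrix}\right)$. So does the pair $(\hat e_\alpha,Wp)$ with the form $x^Tm\,x'$. This Gram matrix is non-singular. Each pair can therefore be completed to a basis by a vector that is orthogonal to it and has unit square in the corresponding form. Let $T$ map the basis containing $(\hat e_\alpha,Wp)$ to the one containing $(y,s)$. Then $T^TT=m$, $T\hat e_\alpha=y$ and $T^Ts=T^TTWp=p$, as required.

It remains to show that~(\ref{z}) is solvable exactly when~(\ref{master}) holds.

(ii) Let $\Lambda_1<\Lambda_3$, and define $u,w$ by $a=u/\Lambda_1+w/\Lambda_3$ and $b^*=\Lambda_1u+\Lambda_3w$. The general solution of the two linear equations in~(\ref{z}) is $z=(u-\lambda_1\zeta,\ \zeta,\ w-\lambda_3\zeta)$, with $\zeta$ complex and
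\[
\lambda_1=\frac{\Lambda_1(\Lambda_3^2-\Lambda_2^2)}{\Lambda_2(\Lambda_3^2-\Lambda_1^2)}\ge0,\qquad
\lambda_3=\frac{\Lambda_3(\Lambda_2^2-\Lambda_1^2)}{\Lambda_2(\Lambda_3^2-\Lambda_1^2)}\ge0 .
\]
These coefficients satisfy
\[
1-\lambda_1-\lambda_3=\frac{(\Lambda_2-\Lambda_1)(\Lambda_3-\Lambda_2)}{\Lambda_2(\Lambda_1+\Lambda_3)}\ge0 .
\]
The triangle inequality then gives $\sum_k|z_k|\ge|u|+|w|$, with equality at $\zeta=0$. The sum is continuous and unbounded in $\zeta$. Hence~(\ref{z}) is solvable if and only if $t\ge|u|+|w|$. With $\Delta=t^2-|u|^2-|w|^2$ and $\omega=uw^*$, this condition is $\Delta\ge2|\omega|$.

Now let $S=(\Lambda_1^2+\Lambda_3^2)t^2-\Lambda_1^2\Lambda_3^2|a|^2-|b|^2$. Substituting $a$ and $b$ gives
\begin{align*}
S&=(\Lambda_1^2+\Lambda_3^2)\Delta-4\Lambda_1\Lambda_3\,{\rm Re}\,\omega,\\
\Lambda_1\Lambda_3(t^2-ab)&=\Lambda_1\Lambda_3\Delta-\Lambda_3^2\,\omega-\Lambda_1^2\,\omega^*,
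\end{align*}
and therefore
\[
S^2-4\Lambda_1^2\Lambda_3^2|t^2-ab|^2=(\Lambda_3^2-\Lambda_1^2)^2\,(\Delta^2-4|\omega|^2).
\]
Thus~(\ref{master}) is equivalent to $S\ge0$ together with $|\Delta|\ge2|\omega|$. When $|\Delta|\ge2|\omega|$, $S$ has the sign of $\Delta$, because $\Lambda_1^2+\Lambda_3^2>2\Lambda_1\Lambda_3$. So~(\ref{master}) is also equivalent to $\Delta\ge2|\omega|$.

(iii) Let $\Lambda_1=\Lambda_3$. Then~(\ref{z}) is solvable if and only if $b^*=\Lambda_1^2a$ and $t\ge\Lambda_1|a|$. Eq.~(\ref{master}) becomes
\[
(\Lambda_1^2|a|-|b|)^2+2\Lambda_1^2\left(|ab|+|t^2-ab|-t^2\right)\le0 .
\]
Both terms are non-negative, so this means $|b|=\Lambda_1^2|a|$ with $ab$ real and $0\le ab\le t^2$. These are the same conditions. \hfill$\square$

\medskip
For $a\ne0$, Result~1 gives an explicit parameterisation of the region. Write $p=t(\hat e_\alpha+q)$ with $q_\alpha=0$, and define
\begin{equation}
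\kappa=\frac{ab}{t^2}=a\,(\hat e_\alpha+q)^TW(\hat e_\alpha+q),\qquad
X=\frac{\Lambda_1\Lambda_3|a|^2}{t^2},\qquad
c=\frac12\Big(r+\frac1r\Big).
\label{kappa}
\end{equation}
Eq.~(\ref{master}) then reads $X+|\kappa|^2/X+2|1-\kappa|\le2c$. For $\kappa\neq0$ it has a solution $X>0$ if and only if
\begin{equation}
|\kappa|+|1-\kappa|\le c ,
\label{ellipse}
\end{equation}
which is a filled ellipse with foci at $0$ and $1$. The amplitudes are
\begin{equation}
P_{\alpha\beta}=q_\beta\,|a|\sqrt{\frac{\Lambda_1\Lambda_3}{X}},\qquad
|X-h|\le\sqrt{h^2-|\kappa|^2},\qquad h=c-|1-\kappa| .
\label{region}
\end{equation}
Every $R$ gives a point of this form, and every such point with $\kappa\ne1$ is realised. For $\alpha=\mu$ this is the full region of which Fig.~5 of~\cite{AH} samples a part. It does not depend on $m_{N_2}$.

A first consequence is that $\mu\to e\gamma$ alone cannot bound the heavy masses. If $m_{\mu\mu}W_{\tau\tau}\ne0$, we can set $q_e=0$ and solve the quadratic equation $\kappa=1/2$ for $q_\tau$. This value of $\kappa$ satisfies~(\ref{ellipse}) for every $r$, so $P_{\mu e}$ can vanish for every heavy spectrum. Whether both amplitudes of a row can vanish is decided by
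\begin{equation}
\kappa_\alpha=m_{\alpha\alpha}W_{\alpha\alpha},\qquad
c_\alpha=|\kappa_\alpha|+|1-\kappa_\alpha|,\qquad
r_\alpha=c_\alpha+\sqrt{c_\alpha^2-1}.
\label{crit}
\end{equation}

\medskip\noindent{\bf Result 2.} {\it Let $\kappa_\alpha\ne0,1$. There is an $R$ for which both off-diagonal entries of row $\alpha$ of $P$ vanish if and only if $r\ge r_\alpha$.}

\medskip\noindent{\bf Result 3.} {\it Let $r<r_\alpha$, and suppose that $|P_{\alpha\beta}|\le\epsilon_\beta$ for both $\beta\ne\alpha$. Then, whatever $R$ is,
\begin{equation}
\Lambda_3\le r\;\frac{E_1+\sqrt{E_1^2+gE_2}}{g},
\label{bound}
\end{equation}
where}
\[
g=\frac{c_\alpha-c}{2},\qquad
E_1=\sum_{\beta\ne\alpha}|W_{\alpha\beta}|\,\epsilon_\beta,\qquad
E_2=\frac1{|m_{\alpha\alpha}|}\sum_{\beta,\gamma\ne\alpha}|W_{\beta\gamma}|\,\epsilon_\beta\epsilon_\gamma .
\]

\noindent{\it Proofs.}
At $q=0$ we have $\kappa=\kappa_\alpha$, and~(\ref{ellipse}) becomes $c_\alpha\le c$, that is, $r\ge r_\alpha$. Result~2 then follows from Result~1.

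If $r<r_\alpha$, then $g>0$ and $c_\alpha>1$, so $a\ne0$. The left side of~(\ref{ellipse}) changes by at most $2|\kappa-\kappa_\alpha|$ between $\kappa_\alpha$ and $\kappa$. Every allowed $\kappa$ therefore has $|\kappa-\kappa_\alpha|\ge g$. Eq.~(\ref{z}) gives $t\ge\Lambda_1|a|$, so $|q_\beta|\le\epsilon_\beta/(\Lambda_1|a|)$. Expanding~(\ref{kappa}) in $q$,
\[
g\le|\kappa-\kappa_\alpha|\le\frac{2E_1}{\Lambda_1}+\frac{E_2}{\Lambda_1^2}.
\]
Solving for $\Lambda_1=\Lambda_3/r$ gives~(\ref{bound}). \hfill$\square$

\medskip
These two results locate exactly the boundary between the hierarchies for which $\mu\to e\gamma$ and $\tau\to\mu\gamma$ bound the heavy scale for all $R$ and those for which they do not. The boundary can be computed from low energy data. The one-loop running below the seesaw scale multiplies $m_{\alpha\beta}$ by factors $I_\alpha I_\beta$~\cite{EL}, and these cancel in $\kappa_\alpha$.

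The necessity of $r\ge r_\alpha$ has relatives in matrix theory. For real positive matrices it is the Kantorovich inequality. In control theory the products $m_{\alpha\beta}W_{\beta\alpha}$ are called relative gains, and they are known to bound the condition number that can be reached by diagonal scaling~\cite{RGA}.

At the reference point, $(\kappa_e,\kappa_\mu,\kappa_\tau)=(3.09,\,6.67,\,3.63)$ and
\begin{equation}
r_e\simeq10,\qquad r_\mu\simeq25,\qquad r_\tau\simeq12 .
\end{equation}
The critical hierarchy grows as the lightest neutrino mass decreases. Take $m_{\nu_1}=10^{-5}$ eV, the same angles and arbitrary Dirac and Majorana phases. Then $|U_{\mu1}|^2\ge0.068$, $|U_{\mu2}|^2\le0.443$ and $|U_{\mu3}|^2\simeq0.489$, which give $|m_{\mu\mu}|>20.4$ meV and $|W_{\mu\mu}|>6.7$ meV$^{-1}$. Hence $r_\mu\ge4|\kappa_\mu|-3>500$, and Result~3 also covers clearly hierarchical spectra.

The spectrum $m_{N_i}=(10^{10},10^{11},10^{14})$ GeV used in~\cite{AH} has $r\simeq3700$, far above the reference value of $r_\mu$. The cancellation needs no large couplings in this case. For $z_2=0$ and $z_1,z_3>0$, Eq.~(\ref{z}) gives
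\[
\kappa=1+2(c-1)\frac{z_1z_3}{(z_1+z_3)^2},
\]
which covers all the real $\kappa>1$ in the ellipse. We choose $z_1/z_3$ so that $\kappa=\kappa_\mu$, and the normalisation so that $a=m_{\mu\mu}$. Since $m$ is real and positive definite, step (i) can be carried out with real vectors. It yields a real $R$ with $P_{\mu e}=P_{\mu\tau}=0$ and $|(Y_\nu)_{k\beta}|^2\le m_{N_3}m_{\beta\beta}/v_2^2<0.1$. The LLog slepton sector then conserves muon number. The photon, $Z$, Higgs and box contributions to $\mu\to3e$, $\mu-e$ conversion and the semileptonic $\tau\to\mu$ decays vanish as well. The exclusion found in~\cite{AH} therefore cannot be extended to all $R$.

For degenerate heavy neutrinos we can improve on~(\ref{bound}) at the reference point and obtain a nearly optimal bound. By step (iii), $t\ge\Lambda_1a$ and $\kappa=\Lambda_1^2a^2/t^2\in(0,1]$, with $a=m_{\mu\mu}$. If $P_{\mu e}=0$, Eq.~(\ref{kappa}) becomes
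\begin{equation}
W_{\tau\tau}\,q_\tau^2+2W_{\mu\tau}\,q_\tau+W_{\mu\mu}-\kappa/a=0 .
\label{quad}
\end{equation}
With the entries~(\ref{W}), the roots are complex conjugates for all $\kappa\le1$. They obey $|{\rm Im}\,q_\tau|>0.51$ and $|q_\tau|^2=(W_{\mu\mu}-\kappa/a)/W_{\tau\tau}>(1.27)^2$. Both $t$ and $|q_\tau|$ decrease as $\kappa\to1$, and every $\kappa\in(0,1)$ is realised. Thus
\begin{equation}
\inf_{R:\;P_{\mu e}=0}|P_{\mu\tau}|
=\Lambda_1\sqrt{\frac{m_{\mu\mu}(\kappa_\mu-1)}{W_{\tau\tau}}}
\simeq\Lambda_1\times34.9\ {\rm meV}.
\label{floor}
\end{equation}
A real $R$ gives $P_{\mu\tau}=\Lambda_1m_{\mu\tau}$. Any $R$ that removes $\mu\to e\gamma$ therefore raises ${\rm BR}(\tau\to\mu\gamma)$ above its value for real $R$ by a factor of at least $2.7$.

This lower bound is stable against a small $P_{\mu e}$. Suppose that $|P_{\mu e}|\le10^{-3}\Lambda_1a$ and $|P_{\mu\tau}|\le1.2\,\Lambda_1a$, so that $|q_e|\le10^{-3}$ and $|q_\tau|\le1.2$. Then $q_\tau$ is at least $0.07$ away from both roots of~(\ref{quad}), and at least $0.51$ away from one of them. The left side of~(\ref{quad}) exceeds $4\times10^{-3}$ meV$^{-1}$ in modulus. The terms containing $q_e$, which would have to cancel it, are below $1.2\times10^{-3}$ meV$^{-1}$, so this is impossible. Since $1.2\,\epsilon_e<10^{-3}\epsilon_\tau$, the present limits imply, for all $R$,
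\begin{equation}
\Lambda_1<\frac{\epsilon_\tau}{1.2\,m_{\mu\mu}} .
\label{deg}
\end{equation}
By~(\ref{floor}), every $\Lambda_1<\epsilon_\tau/(1.28\,m_{\mu\mu})$ is allowed, so~(\ref{deg}) is within $7\%$ of the best possible bound.

With~(\ref{eps}) it gives $m_N<3.6\times10^{14}$ GeV. Yukawa couplings are of order one at such masses, so corrections to the LLog approximation will affect this number. For TeV sleptons the bound moves outside the perturbative domain. The near optimality of~(\ref{deg}) shows that this weakness comes from the present $\tau\to\mu\gamma$ limit and not from the method.

We finally ask how often the much stronger $\mu\to e\gamma$ limit can be evaded. Every $R$ is the product of a real orthogonal matrix and a positive Hermitian factor, or boost (see~\cite{DFS}). The rotations carry a natural uniform measure, the Haar measure. The boosts form a non-compact set, on which a scan must choose a prior. The next bound does not depend on that choice.

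\medskip\noindent{\bf Result 4.} {\it Let $\Lambda_3>\Lambda_1$ and $m_{ee}m_{\mu\mu}\ne0$, and let $R_0$ be any complex orthogonal matrix. The Haar fraction $f$ of real rotations $O$ for which $R=OR_0$ gives $|P_{e\mu}|\le\epsilon_e$ obeys}
\begin{equation}
f^2\le\frac{\pi^2\,\epsilon_e}{2\,(\Lambda_3-\Lambda_1)\sqrt{|m_{ee}m_{\mu\mu}|}} .
\label{frac}
\end{equation}

\noindent{\it Proof.}
Let $T_0$ correspond to $R_0$, and put $x=(T_0\hat e_e)^*$ and $y=T_0\hat e_\mu$. Then $x^Tx=m_{ee}^*$ and $y^Ty=m_{\mu\mu}$. If $o_k$ are the rows of $O$,
\[
P_{e\mu}=\sum_k\Lambda_k\,(o_k\cdot x)(o_k\cdot y).
\]
The vector $n=o_2$ is uniform on the sphere. At fixed $n$, the pair $(o_1,o_3)$ is obtained from a fixed pair by a rotation through a uniform angle $\psi$. Define $x_\pm=(o_3\pm io_1)\cdot x$ at $\psi=0$, and likewise $y_\pm$. Then
\[
P_{e\mu}=P_0(n)+\frac{\Lambda_3-\Lambda_1}{4}\left(x_+y_+e^{2i\psi}+x_-y_-e^{-2i\psi}\right),
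\]
where $P_0$ does not depend on $\psi$. This traces an ellipse with semi-major axis
\begin{equation}
A=\frac{\Lambda_3-\Lambda_1}{4}\big(|x_+y_+|+|x_-y_-|\big)
\ge\frac{\Lambda_3-\Lambda_1}{2}\,|x_+x_-|^{1/2}\,|y_+y_-|^{1/2}.
\label{A}
\end{equation}
After projection on the major axis, $|P_{e\mu}|\le\epsilon_e$ requires $A\cos\varphi$ to lie in a fixed interval of length $2\epsilon_e$, with $\varphi$ uniform in $[0,\pi]$. For $0\le\varphi_1\le\varphi_2\le\pi$,
\[
\cos\varphi_1-\cos\varphi_2\ge2\sin^2\frac{\varphi_2-\varphi_1}{2}
\ge2\Big(\frac{\varphi_2-\varphi_1}{\pi}\Big)^2 .
\]
The allowed fraction of $\psi$ is thus at most $\sqrt{\epsilon_e/A}$. Hence $f\le\sqrt{\epsilon_e}\,\langle A^{-1/2}\rangle$, where the brackets denote the average over $n$.

To bound this average, note that $x_+x_-=x^Tx\,[1-(n\cdot\hat x)^2]$, with $\hat x=x/\sqrt{x^Tx}$. Since $\hat x^T\hat x=1$, there are real axes in which $\hat x=(\cosh\eta,\,i\sinh\eta,\,0)$. In these axes
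\[
|1\mp n\cdot\hat x|^2=(\cosh\eta\mp n_1)^2-n_3^2\sinh^2\eta .
\]
Multiplying the two expressions and regrouping their four linear factors gives
\[
|1-(n\cdot\hat x)^2|=\cosh^2\eta\,\sin\vartheta_+\sin\vartheta_- ,
\]
where $\vartheta_\pm$ are the angles between $n$ and the unit vectors $(1,0,\pm\sinh\eta)/\cosh\eta$. Since $\langle1/\sin\vartheta_\pm\rangle=\pi/2$ and $\cosh\eta\ge1$, the Cauchy--Schwarz inequality gives
\[
\langle|x_+x_-|^{-1/2}\rangle\le\frac\pi2\,|m_{ee}|^{-1/2}.
\]
The same holds for $y$ with $m_{\mu\mu}$. Applying Cauchy--Schwarz once more, to~(\ref{A}),
\[
\langle A^{-1/2}\rangle\le\frac\pi2\,\sqrt{\frac{2}{\Lambda_3-\Lambda_1}}\;|m_{ee}m_{\mu\mu}|^{-1/4},
\]
which proves~(\ref{frac}). \hfill$\square$

\medskip
By averaging over $R_0$, Eq.~(\ref{frac}) holds for every probability distribution of $R$ that is invariant under $R\to OR$. A further cut that keeps a fraction $f_0$ of the points, such as a perturbativity condition, can raise $f$ by at most a factor $1/f_0$.

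The constant in the bound on $f$ cannot be lowered by more than a factor $\pi/\sqrt2$. To see this, take $T_0$ real, $\Lambda_{1,2}\to0$ and $m_{e\mu}^2\to m_{ee}m_{\mu\mu}$. Then $|P_{e\mu}|\to\Lambda_3\sqrt{m_{ee}m_{\mu\mu}}\cos^2\vartheta$ with $\cos\vartheta$ uniform, so that $f^2\to\epsilon_e/(\Lambda_3\sqrt{m_{ee}m_{\mu\mu}})$ whenever this is below one.

At the reference point, with~(\ref{eps}), Result~4 gives
\begin{equation}
f^2\le\frac{1.8\times10^{13}\ {\rm GeV}}{\Lambda_3-\Lambda_1}.
\end{equation}
For hierarchical heavy neutrinos, $\mu\to e\gamma$ thus excludes more than half of the rotations at $m_{N_3}=10^{13}$ GeV, and more than $80\%$ at $10^{14}$ GeV, for every boost. With arbitrary Dirac and Majorana phases one still has $|m_{ee}|>0.34$ meV and $|m_{\mu\mu}|>20.3$ meV, so the numerator grows by a factor of about four at most. This is the form in which the conclusion of~\cite{AH} survives on the whole parameter space.

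To conclude, within the LLog approximation the scans of the $\mu\to e\gamma$ and $\tau\to\mu\gamma$ plane can be replaced by the inequality~(\ref{master}). The two decays bound the heavy neutrino scale for all $R$ precisely when $\Lambda_3/\Lambda_1<r_\mu$, leaving aside the special values $\kappa_\mu=0,1$. For larger hierarchies both rates can vanish, but the fraction of rotations that pass the $\mu\to e\gamma$ limit falls at least as fast as $(\Lambda_3-\Lambda_1)^{-1/2}$. Both $r_\mu$ and the coefficient in~(\ref{frac}) are fixed by low energy quantities. Measurements of the lightest neutrino mass and of neutrinoless double beta decay will therefore sharpen directly what LFV can tell us about the heavy neutrinos.

\begin{thebibliography}{99}
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{Belle} Belle Collaboration, JHEP 10 (2021) 019, arXiv:2103.12994.
\bibitem{review} L.~Calibbi, K.~Fuyuto, M.~Heinz and J.~Zupan, arXiv:2610.11839.
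\bibitem{CI} J.A.~Casas and A.~Ibarra, Nucl. Phys. B 618 (2001) 171, hep-ph/0103065.
\bibitem{AAHT} S.~Antusch, E.~Arganda, M.J.~Herrero and A.M.~Teixeira, JHEP 11 (2006) 090, hep-ph/0607263.
\bibitem{AH} E.~Arganda and M.J.~Herrero, {\it Lepton flavour violation in constrained MSSM-seesaw models}, arXiv:0810.0160.
\bibitem{Calibbi} L.~Calibbi et al., arXiv:1111.0176.
\bibitem{Higgs} M.~Hirsch, F.R.~Joaquim and A.~Vicente, arXiv:1207.6635; L.~Calibbi et al., arXiv:1207.7227.
\bibitem{fair} J.A.~Casas, J.M.~Moreno, N.~Rius, R.~Ruiz de Austri and B.~Zald\'{\i}var, arXiv:1010.5751.
\bibitem{DI} S.~Davidson and A.~Ibarra, JHEP 09 (2001) 013, hep-ph/0104076.
\bibitem{EHRS} J.~Ellis, J.~Hisano, M.~Raidal and Y.~Shimizu, Phys. Rev. D 66 (2002) 115013, hep-ph/0206110.
\bibitem{IS1} A.~Ibarra and C.~Simonetto, arXiv:0802.3858.
\bibitem{IS2} A.~Ibarra and C.~Simonetto, arXiv:0903.1776.
\bibitem{Qamar} K.~Qamar, arXiv:2612.38394.
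\bibitem{EL} J.~Ellis and S.~Lola, Phys. Lett. B 458 (1999) 310.
\bibitem{RGA} P.~Grosdidier, M.~Morari and B.R.~Holt, Ind. Eng. Chem. Fundam. 24 (1985) 221; C.N.~Nett and V.~Manousiouthakis, IEEE Trans. Autom. Control 32 (1987) 405.
\bibitem{DFS} P.~Di Bari, M.~Re Fiorentin and R.~Samanta, arXiv:1812.07720.
\end{thebibliography}

\end{document}
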